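\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Av}{{\rm Av}}
\newcommand{\im}{{\rm im}\,}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\Lev}{\mathcal L}
\newcommand{\LO}{L^2\mathcal O}
\begin{document}

\title[Invertibility of the $\bar\partial$-Neumann Laplacian]
{The Invertibility of the $\bar\partial$-Neumann \\ Laplacian on $G$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A$ be a nonnegative self-adjoint operator and let $P$ be its spectral projection for an interval $[0,\delta]$. Then $A$ is Fredholm if $P$ has finite rank for some $\delta>0$. It is {\it invertible}, by which we always mean that it has a bounded inverse, if $P=0$ for some $\delta>0$.

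Suppose that $A$ acts on a manifold and commutes with a unimodular Lie group $G$ whose orbit space is compact. The rank of $P$ may then be replaced by the von Neumann dimension $\dim_G\im P$, and $A$ is {\it $G$-Fredholm} if this is finite for some $\delta>0$. Such an operator may still have an infinite-dimensional kernel and an image that is not closed. Perez \cite{P1} proved that the Kohn Laplacian $\square$ of a strongly pseudoconvex principal $G$-bundle with compact base is $G$-Fredholm on $(p,q)$-forms for $q>0$. We will show that, unless $G$ is discrete, it is invertible.

Throughout, $\bar M=M\cup bM$ is a connected complex manifold of dimension $n$ with nonempty smooth boundary, contained in a larger complex manifold $\tilde M$ of the same dimension. We call $M$ a {\it cocompact $G$-manifold} if the Lie group $G$ acts smoothly and properly on $\bar M$, holomorphically on $M$, and $\bar M/G$ is compact. The action need not extend to $\tilde M$. All metrics are invariant and smooth up to $bM$.

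\begin{theorem}\label{main}
Let $M$ be a cocompact $G$-manifold whose boundary is strongly pseudoconvex or, more generally, pseudoconvex of finite type. Suppose that $G$ is unimodular, that $\dim G>0$, and that all stabilizers are finite. Then $\square$ is invertible in $L^2(M,\Lambda^{p,q})$ for all $p$ and all $q>0$. Moreover, $M$ is Stein and $\bar M$ carries a smooth, invariant, strictly plurisubharmonic function.
\end{theorem}

\begin{corollary}\label{vanish}
For such $M$, the operator $\dbar$ has closed range in every bidegree, and the $L^2$ Dolbeault cohomology, reduced or not, vanishes for $q>0$.
\end{corollary}

For strongly pseudoconvex boundaries we can remove all the hypotheses on the group and on the stabilizers, and say exactly when invertibility holds with arbitrary coefficients. Call a subset of $M$ {\it $G$-compact} if it is invariant and closed in $\bar M$.

\begin{theorem}\label{criterion}
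Let $G$ be any Lie group and $M$ a strongly pseudoconvex cocompact $G$-manifold. Consider the following conditions.
\begin{itemize}
\item[(a)] $\square$ is invertible in $L^2(M,\Lambda^{0,q}\otimes V)$ for every $q>0$ and every holomorphic vector $G$-bundle $V$.
\item[(b)] $\bar M$ carries a smooth, invariant, strictly plurisubharmonic function.
\item[(c)] $M$ has no $G$-compact analytic subset of positive dimension.
\end{itemize}
Then {\rm (a)} and {\rm (b)} are equivalent, and they imply {\rm (c)}. If $G$ is unimodular, all three are equivalent.
\end{theorem}

The first step in both proofs concerns the Bergman space $\LO(M)$ of square-integrable holomorphic functions.

\begin{theorem}\label{levi}
If $G$ is unimodular and $M$ is a strongly pseudoconvex cocompact $G$-manifold, then $\dim_G\LO(M)=\infty$, and $\LO(M)$ provides local coordinates at every point outside a $G$-compact analytic subset of $M$.
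\end{theorem}

\begin{rem}{\rm Theorem \ref{main} becomes false if we drop unimodularity, or the condition $\dim G>0$, or the condition on the stabilizers, or if $bM$ is only assumed pseudoconvex. Examples are given at the end of Section 6.}\end{rem}

For the trivial group, Theorem \ref{criterion} belongs to the classical theory of Grauert \cite{Gr}, Kohn \cite{FK} and H\"ormander \cite{H1}. Gromov, Henkin and Shubin \cite{GHS} proved the Fredholm property and $\dim_G\LO(M)=\infty$ for free actions of discrete groups. They also gave a nonunimodular example with $\LO(M)=0$. The result of \cite{P1} was extended in \cite{P3} to boundaries satisfying a subelliptic estimate and to $\square_b$, the conclusion again being the $G$-Fredholm property. We do not treat $\square_b$ or nonpseudoconvex boundaries here. For free actions of unimodular Lie groups, $\dim_G\LO(M)=\infty$ was obtained by Perez \cite{P2} under a local hypothesis which he called amenability, and by Della Sala and Perez \cite{DP1,DP2} for certain tubes and whenever some orbit is complex tangential at a point of $bM$. It is asked in \cite{P2} whether amenability is really needed, and Theorem \ref{levi} shows that it is not. Hsiao and Marinescu \cite{HM} study the low energy spectral projections of $\square$ on general manifolds, and the Bergman projection under a closed range hypothesis.

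The implication from (b) to (a) is a standard use of the $L^2$ estimates of \cite{H1,D}. It applies directly to the tubes of \cite{HHK}, where (b) holds by construction. The new point is that (b) is forced by the action. Our argument adapts several classical devices: H\"ormander's localization of the Bergman kernel \cite{H1} in Section 4, a dimension count in the manner of Siegel in Lemma \ref{count}, the vanishing of characteristic numbers in the presence of a Killing field without zeros \cite{Bo} in Lemma \ref{volume}, and the Koszul complex as used in \cite{H2} in the appendix.

Section 2 collects facts on integration over $G$, and Section 3 those on the $\dbar$-Neumann problem. Theorem \ref{levi} is proved in Section 4. In Section 5 we show that a minimal $G$-compact analytic set carries a positive equivariant line bundle, and that this is impossible for a locally free action of a nondiscrete unimodular group. Section 6 contains the proofs of Theorems \ref{main} and \ref{criterion}, except for the implication from (a) to (c), which is left to the appendix.

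\section{Preliminaries}

Let $M$ be a cocompact $G$-manifold, with $G$ acting on the left. A {\it holomorphic vector $G$-bundle} is the restriction to $\bar M$ of a holomorphic vector bundle on a neighborhood, together with a smooth lift of the action by bundle maps holomorphic over $M$. An example is $\Lambda^{p,0}$. Invariant Hermitian metrics exist because the action is proper. Since $\bar M/G$ is compact, any two are equivalent, and continuous invariant tensors on $\bar M$ or on a $G$-compact set are bounded. We use this uniformity without further comment.

Fix a left Haar measure $dg$ and write $u_g(x)=u(g^{-1}x)$. For $u\in C_c^\infty(\bar M)$ the function $\Av(u)=\int_Gu_g\,dg$ is smooth and invariant. By properness and left invariance,
\begin{equation}\label{mult}
\sup_{x\in\bar M}\ {\rm meas}\{g\mid x\in gS\}<\infty\qquad(S\subset\bar M\ \hbox{compact}).
\end{equation}
A {\it cutoff function} is a nonnegative $c\in C_c^\infty(\bar M)$ with $\Av(c^2)=1$. Taking $c=u/\Av(u^2)^{1/2}$, we may make $c$ positive on any given compact set. If $\rho_0$ is a defining function of $M$, then $\rho=\Av(c^2\rho_0)$ is an invariant one. We put $M_a=\{\rho<-a\}$ for $a>0$.

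\begin{lemma}\label{dist}
There is a smooth proper function $\ell:\bar M\to[0,\infty)$ whose first and second covariant derivatives are bounded.
\end{lemma}

\begin{proof}
Fix $x_0\in M$ and let $r(x)={\rm dist}(x_0,x)$. The metric is complete by cocompactness, so $r$ is proper. Put $\ell=\int_Gr(gx_0)\,c_g^2\,dg$. If $x\in\supp c_g$, then $|r(gx_0)-r(x)|\le C$. Since $\Av(c^2)=1$, the expression
\[\int_G\big(r(gx_0)-r(x)\big)\nabla^k(c_g^2)(x)\,dg\]
equals $\ell(x)-r(x)$ for $k=0$ and $\nabla^k\ell(x)$ for $k\ge1$. It is bounded by \eqref{mult}.
\end{proof}

Unimodularity will enter only through the next lemma. We denote the Hilbert-Schmidt norm, possibly infinite, by $\|\cdot\|_{HS}$.

\begin{lemma}\label{unimod}
Let $G$ be unimodular and let $c,c'$ be cutoff functions.
\begin{itemize}
\item[(i)] If $A$ is a bounded invariant operator between spaces of $L^2$ forms, then $\|Ac\|_{HS}=\|c'A\|_{HS}$.
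\item[(ii)] If $Y\subset M$ is a $G$-compact complex submanifold of pure dimension $d\ge1$ and $\gamma$ is a smooth invariant $(2d-1)$-form on $Y$, then $\int_Yc^2\,d\gamma=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The Haar measure is invariant under inversion, so $\int_Gc_{g^{-1}}^2\,dg=1$. Conjugating by the unitary action of $g$ gives
\[\|Ac\|_{HS}^2=\int_G\|c'_gAc\|_{HS}^2\,dg=\int_G\|c'Ac_{g^{-1}}\|_{HS}^2\,dg=\|c'A\|_{HS}^2.\]
Likewise, by Stokes' theorem and a change of variables,
\[-\int_Yc^2d\gamma=\int_G\int_Yc_g^2\,d(c^2)\wedge\gamma\ dg=\int_G\int_Yc^2\,d(c_{g^{-1}}^2)\wedge\gamma\ dg=0.\qedhere\]
\end{proof}

For unimodular $G$ and an invariant orthogonal projection $P$, set
\[\dim_G\im P=\|Pc\|_{HS}^2=\|cP\|_{HS}^2.\]
This is the usual definition for proper actions, and by (i) it does not depend on $c$. For free actions it agrees with the definition in \cite{P1}, by Lemma 6.3 there.

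\section{The $\bar\partial$-Neumann Problem}

Let $\dbar$ be the maximal operator in $L^2(M,\Lambda^{0,\bullet}\otimes V)$, let $\dbar^*$ be its Hilbert space adjoint, and let $\square=\dbar\dbar^*+\dbar^*\dbar$. We write $\square_{p,q}$ for the operator on scalar $(p,q)$-forms. Two facts valid in any Hilbert complex will be used. If $\square$ is invertible in degree $q$ and $u$ is a closed form of that degree, then $u=\dbar(\dbar^*\square^{-1}u)$. Conversely, if the complex is exact in all degrees $q>0$, then $\square$ is invertible in those degrees, since all ranges are closed and there are no harmonic forms.

We quote Kohn's local regularity theorem. See \cite[Prop.\ 3.1.1]{FK}, and \cite{E} and \cite[Thm.\ 4.2]{P1} for noncompact $\bar M$. It does not involve the group.

\begin{theorem}\label{kohn}
Let $M$ be strongly pseudoconvex, $q>0$, $s\ge0$ an integer, and $\zeta,\zeta_1\in C_c^\infty(\bar M)$ with $\zeta_1=1$ near $\supp\zeta$. If $\alpha\in L^2(M,\Lambda^{p,q})$ and $\zeta_1\alpha\in H^s$, then $\zeta(\square+1)^{-1}\alpha\in H^{s+1}$ and
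\[\|\zeta(\square+1)^{-1}\alpha\|_{s+1}\lesssim\|\zeta_1\alpha\|_s+\|\alpha\|_0.\]
\end{theorem}

\begin{corollary}\label{HS}
Let $M$ be a strongly pseudoconvex cocompact $G$-manifold and $q>0$. Then
\begin{equation}\label{sup}
\sup_{M}\,(|u|+|\nabla u|)\lesssim\|(\square+1)^{n+2}u\|_0\qquad(u\in{\rm Dom}(\square_{p,q}^{n+2})).
\end{equation}
If $P$ is the spectral projection of $\square_{p,q}$ for $[0,\delta]$, then $\|cP\|_{HS}<\infty$.
\end{corollary}

\begin{proof}
Induction on $s$ gives $\|\zeta u\|_s\lesssim\|(\square+1)^su\|_0$. Sobolev's lemma yields \eqref{sup} on a compact set meeting every orbit, and invariance yields it everywhere. Evaluation at $x$ is therefore bounded on $\im P$, uniformly in $x$. So $\sum_j|e_j|^2$ is bounded for an orthonormal basis $(e_j)$ of $\im P$, and $\|cP\|_{HS}^2=\int_M c^2\sum_j|e_j|^2<\infty$.
\end{proof}

For unimodular $G$ this is the $G$-Fredholm property of \cite{P1}, with no freeness assumed.

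Write $\Lev\varphi(v)=\sum\varphi_{z_j\bar z_k}v_j\bar v_k$ for the complex Hessian. The next lemma is a familiar form of Oka's lemma.

\begin{lemma}\label{oka}
If $M$ is a pseudoconvex cocompact $G$-manifold, there is a $C$ such that for all $\epsilon\ge0$, wherever $\epsilon-\rho>0$ in $\bar M$,
\[\Lev\big(-\log(\epsilon-\rho)\big)(v)\ge-C|v|^2.\]
\end{lemma}

\begin{proof}
We have $\Lev\rho(v)\ge-C_1(|\rho||v|^2+|v||\partial\rho(v)|)$. Away from $bM$ this is trivial. Near $bM$ it follows by splitting $v$ along $\ker\partial\rho$ and its orthogonal complement, because the least eigenvalue of $\Lev\rho$ on $\ker\partial\rho$ is Lipschitz and is nonnegative on $bM$. With $r=\epsilon-\rho\ge|\rho|$ we get
\[\Lev(-\log r)(v)=\frac{\Lev\rho(v)}r+\frac{|\partial\rho(v)|^2}{r^2}\ge-\Big(C_1+\frac{C_1^2}4\Big)|v|^2.\qedhere\]
\end{proof}

\begin{lemma}\label{horm}
Let $M$ be a pseudoconvex cocompact $G$-manifold satisfying {\rm (b)}. Then $M$ is Stein and satisfies {\rm (a)}.
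\end{lemma}

\begin{proof}
Let $\varphi$ be as in (b). By Lemmas \ref{dist} and \ref{oka}, $\ell-\log(-\rho)+t\varphi$ is a strictly plurisubharmonic exhaustion of $M$ for large $t$. Hence $M$ is Stein \cite{Gr}.

We apply the following case of \cite[Thm.\ VIII.6.1]{D}. Let $\omega$ be a K\"ahler metric, not necessarily complete, on a Stein manifold, and let $F$ be a Hermitian holomorphic bundle whose curvature is at least $\omega\otimes{\rm Id}$ in the sense of Nakano. Then every closed, $F$-valued $L^2$ form of type $(n,q)$, $q>0$, is $\dbar$ of an $L^2$ form.

Take $\omega=i\partial\dbar\varphi$ and $F=V\otimes(\Lambda^{n,0})^*$, with an invariant metric multiplied by $e^{-t\varphi}$. The curvature condition holds for large $t$. These metrics are invariant and smooth on $\bar M$, hence equivalent to the original ones. So $L^2(M,\Lambda^{0,\bullet}\otimes V)$ is exact in positive degrees.
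\end{proof}

The last lemma of this section reduces (b) to a question about the interior.

\begin{lemma}\label{glue}
Let $M$ be a pseudoconvex cocompact $G$-manifold, and suppose that some invariant $\psi\in C^\infty(\bar M)$ is strictly plurisubharmonic at the points of $bM$. Then there is an invariant open set $M'$, with smooth strongly pseudoconvex boundary and with $G$-compact closure in $M$, which has the following property. If $M'$ carries a smooth, invariant, strictly plurisubharmonic function, then so does $\bar M$.
\end{lemma}

\begin{proof}
By Lemma \ref{oka}, after multiplying $\psi$ by a constant, there is an $a>0$ such that $\phi=\psi-\log(\epsilon-\rho)$ is strictly plurisubharmonic on $\{\rho\ge-a\}$ for every $\epsilon>0$. On $\{\rho\le-a\}$ we have $\phi\le t_0:=\sup\psi-\log a$. Fix $\epsilon$ so small that $\phi>t_0+2$ on $bM$. Choose a regular value $t\in(t_0+1,t_0+2)$ of $\phi$ and put $M'=\{\phi<t\}$.

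Let $\varphi'$ be smooth, invariant and strictly plurisubharmonic on $M'$. Choose smooth functions $\eta,\tau$ on $\mathbb R$ as follows: $\eta=1$ on $(-\infty,t_0+\frac12]$ and $\eta=0$ on $[t_0+1,\infty)$, while $\tau$ is convex, zero on $(-\infty,t_0]$, and has $\tau'>0$ on $(t_0,\infty)$. Then $\tau(\phi)$ is plurisubharmonic on $\bar M$, and uniformly strictly so where $\phi\ge t_0+\frac12$. Thus $\eta(\phi)\varphi'+C\tau(\phi)$ is strictly plurisubharmonic on $\bar M$ for large $C$.
\end{proof}

If $M$ is strongly pseudoconvex, we may take $\psi=e^{t\rho}$ with $t$ large.

\section{The Bergman Space}

In this section and the next, $M$ is a strongly pseudoconvex cocompact $G$-manifold, and we assume that
\begin{equation}\label{standing}
G\ \hbox{is unimodular,}\quad\hbox{or}\quad\square_{0,1}\ \hbox{is invertible.}
\end{equation}
Let $B$ be the orthogonal projection of $L^2(M)$ onto $\LO(M)$. The following lemma takes the place of a closed range estimate.

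\begin{lemma}\label{almost}
Let $w_k\in{\rm Dom}(\dbar)$ be functions supported in a fixed compact subset of $\bar M$. If $w_k\to0$ weakly and $\|\dbar w_k\|\to0$, then $\|w_k-Bw_k\|\to0$.
\end{lemma}

\begin{proof}
Let $P_0$ be the spectral projection of $\square_{0,0}$ for $(0,\delta]$, and $P$ that of $\square_{0,1}$ for $[0,\delta]$. By the spectral theorem,
\[\|w_k-Bw_k\|^2\le\|P_0w_k\|^2+\delta^{-1}\|\dbar w_k\|^2.\]
Let $\dbar=U\square_{0,0}^{1/2}$ be the polar decomposition of $\dbar$ on functions. The partial isometry $U$ is invariant, and it intertwines $\square_{0,0}$ on $(\ker\dbar)^\perp$ with $\square_{0,1}$ on $\overline{\im\dbar}$. So $A=UP_0$ satisfies $A=PA$ and $P_0=U^*A$.

If $\square_{0,1}$ is invertible, then $P=0$ for small $\delta$, and so $P_0=0$. If $G$ is unimodular, take $c$ positive on the given compact set. By Lemma \ref{unimod} and Corollary \ref{HS},
\[\|P_0c\|_{HS}\le\|Ac\|_{HS}=\|cA\|_{HS}\le\|cP\|_{HS}<\infty.\]
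Thus $P_0c$ is compact, and $P_0w_k=(P_0c)(w_k/c)\to0$ in norm.
\end{proof}

Denote by $E$ the set of points of $M$ at which the differentials of the elements of $\LO(M)$ fail to span the holomorphic cotangent space. It is the common zero set of the forms $df_1\wedge\dots\wedge df_n$ with $f_j\in\LO(M)$, so it is an invariant analytic subset of $M$. The next statement contains Theorem \ref{levi}.

\begin{theorem}\label{jets}
Under the assumption \eqref{standing}, the set $E$ is $G$-compact. If $G$ is unimodular, then $\dim_G\LO(M)=\infty$.
\end{theorem}

\begin{proof}
Let $x_k\in M$ converge to $x\in bM$. We must show that $x_k\notin E$ for large $k$. In a small coordinate ball $\Omega\subset\tilde M$ centered at $x$, a multiple $h$ of the Levi polynomial of a strictly plurisubharmonic defining function satisfies $h(0)=0$ and ${\rm Re}\,h\le-|z|^2$ on $D=\Omega\cap M$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $x$, and let $m_k\to+\infty$ so slowly that $m_kh(x_k)\to0$. Define operators in $\LO(D)$ by
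\[T_ku=e^{m_kh}u,\qquad R_ku=B(\chi T_ku)|_D.\]

Let $(u_k)$ be any sequence of unit vectors in $\LO(D)$. Then $\|T_ku_k\|\le1$, and the norm of $T_ku_k$ over the complement of any neighborhood of $x$ tends to zero. Hence $w_k=\chi T_ku_k$ satisfies the hypotheses of Lemma \ref{almost}, and $\|(1-\chi)T_ku_k\|\to0$. As $(u_k)$ was arbitrary,
\begin{equation}\label{close}
\|R_k-T_k\|\longrightarrow0.
\end{equation}

Let $J_k\subset\LO(D)$ be the orthogonal complement of the functions with zero $1$-jet at $x_k$, and let $\pi_k$ be the projection onto $J_k$. Since $\LO(D)$ contains the polynomials, $J_k$ is identified with the $(n+1)$-dimensional space of all $1$-jets at $x_k$. Under this identification $\pi_kT_k|_{J_k}$ is multiplication by the jet of $e^{m_kh}$. Its determinant is therefore $e^{(n+1)m_kh(x_k)}$, which tends to $1$. It is also a contraction, so all its singular values tend to $1$. By \eqref{close} the same is true of $\pi_kR_k|_{J_k}$, which is thus onto for large $k$. This means that every $1$-jet at $x_k$ is the jet of an element of $\LO(M)$, so $x_k\notin E$.

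Finally, take unit vectors $u_k\in J_k$ and take $c$ positive on $\bar M\cap\supp\chi$. Then $w_k/c\to0$ weakly, whereas $\|Bw_k\|\ge\|\pi_kR_ku_k\|\to1$. So $Bc$ is not compact, and $\|Bc\|_{HS}=\infty$.
\end{proof}

\section{Invariant Analytic Sets}

Let $(e_j)$ be an orthonormal basis of $\LO(M)$ and let $K=\sum|e_j|^2$ be the Bergman kernel on the diagonal. It is smooth and invariant on $M$, and $\Lev K(v)=\sum|de_j(v)|^2$. Thus $K$ is plurisubharmonic, and strictly so exactly on $M\setminus E$.

\begin{lemma}\label{max}
Let $Y$ be an irreducible component of a $G$-compact analytic set. Every smooth, invariant, plurisubharmonic function on $M$ is constant on $Y$, and so is every element of $\LO(M)$. If $\dim Y>0$, then $Y\subset E$. This holds without the assumption \eqref{standing}.
\end{lemma}

\begin{proof}
The set $GY$ is a union of irreducible components, so it is closed and $GY/G$ is compact. A continuous invariant function attains its maximum on $GY$, and therefore attains it on $Y$. The maximum principle gives the first claim. Applying it to $K$, we see that all the $de_j$ annihilate the tangent spaces of the regular part of $Y$. The other claims follow.
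\end{proof}

\begin{lemma}\label{ctob}
Under the assumption \eqref{standing}, {\rm (c)} implies {\rm (b)}.
\end{lemma}

\begin{proof}
By Theorem \ref{jets} and (c), the set $E$ is discrete and consists of finitely many orbits $Gx_i$. The stabilizers of the $x_i$ are open. Choose $\theta_i\in C_c^\infty(M)$ strictly plurisubharmonic at $x_i$, with $E\cap\supp\theta_i=\{x_i\}$. At $x\in E$, the complex Hessian of $(\theta_i)_g$ is positive definite if $x=gx_i$ and is zero otherwise. Hence $\theta=\sum\Av(\theta_i)$ is strictly plurisubharmonic in an invariant neighborhood of $E$. For small $\epsilon>0$, the function $K+\epsilon\theta$ is then strictly plurisubharmonic on the set $M'$ of Lemma \ref{glue}.
\end{proof}

Although the Bergman space is constant along the sets of Lemma \ref{max}, its higher jets are not. To see this we need a local statement. For a nonzero holomorphic germ $f$ at $0\in\mathbb C^n$, let ${\rm in}(f)$ be the nonzero homogeneous term of least degree in its Taylor series, and let ${\rm ord}(f)$ be that degree.

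\begin{lemma}\label{count}
Let $F=(f_1,\dots,f_n)$ be a holomorphic germ at $0\in\mathbb C^n$ whose Jacobian determinant $\Delta$ is not identically zero, and let $0\ne v\in\mathbb C^n$. Then there is a polynomial $Q$ with $\partial_v\,{\rm in}(Q\circ F)\neq0$.
\end{lemma}

\begin{proof}
Put $\nu={\rm ord}(\Delta)+1$. We claim that ${\rm ord}(Q\circ F)\le\nu\deg Q$ for every polynomial $Q\ne0$. This is clear for constants. Otherwise choose $j$ with $\partial_jQ\ne0$. By the chain rule and Cramer's rule, $\Delta\cdot(\partial_jQ)\circ F$ is a combination, with holomorphic coefficients, of the first derivatives of $Q\circ F$. Hence ${\rm ord}(Q\circ F)\le\nu+{\rm ord}((\partial_jQ)\circ F)$, and the claim follows by induction.

The space $\{Q\circ F\mid\deg Q\le m\}$ therefore has dimension $\binom{m+n}n$. Filtering it by order, we see that its initial forms span a space of the same dimension, consisting of polynomials of degree at most $\nu m$. The polynomials of degree at most $\nu m$ annihilated by $\partial_v$ form a space of dimension $\binom{\nu m+n-1}{n-1}=O(m^{n-1})$. For large $m$ this is smaller than $\binom{m+n}n$.
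\end{proof}

\begin{theorem}\label{ample}
Assume \eqref{standing}. If $M$ has a nonempty $G$-compact analytic subset, then it has a nonempty $G$-compact complex submanifold $Y$, of pure dimension $d\ge0$, which carries an equivariant holomorphic line bundle with an invariant metric of positive curvature.
\end{theorem}

\begin{proof}
Among the nonempty $G$-compact analytic sets choose one of least dimension $d$. Let $Y_0$ be a $d$-dimensional irreducible component of it, and put $Y=GY_0$. A nonempty invariant analytic subset of $Y$ has dimension $d$, so it contains a translate of $Y_0$ and equals $Y$. In particular the singular set of $Y$ is empty.

Choose $a$ with $Y\subset M_a$, and let $\mathcal H=\mathbb C\oplus\LO(M_a)$, with the natural unitary action of $G$. An element $(t,f)\in\mathcal H$ determines the function $t+f$ on $M_a$. Since $K$ is bounded on $M_a$, so is each element of $\LO(M)$. Consequently every polynomial in elements of $\LO(M)$ comes from $\mathcal H$.

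Let $J^k$ be the bundle of $k$-jets of holomorphic functions on $M$. The jet maps $j^k_y:\mathcal H\to J^k_y$, $y\in Y$, form an equivariant holomorphic family of bounded operators. The set where their rank is less than its maximum over $Y$ is a proper invariant analytic subset of $Y$, hence empty. So the images form a holomorphic $G$-subbundle $F_k\subset J^k|_Y$. Give $F_k$ the quotient metric from $\mathcal H$, which is invariant, and let $\omega_k$ be the curvature form of $\det F_k$.

In a local holomorphic frame of $F_k$, the jet map is a holomorphic family of surjections $A:\mathcal H\to\mathbb C^r$, and the metric has matrix $(AA^*)^{-1}$. Thus $\omega_k=i\partial\dbar\log\det(AA^*)$. Fix $y\in Y$ and $0\ne v\in T^{1,0}_yY$. Normalize the frame so that $AA^*=1$ at $y$, and put $A'=\partial_vA$. At $y$ we have
\begin{align*}
\Lev\big(\log\det(AA^*)\big)(v)&={\rm tr}(A'A'^*)-{\rm tr}(A'A^*AA'^*)\\
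&=\|A'(1-A^*A)\|_{HS}^2,
\end{align*}
where $1-A^*A$ is the projection onto $\ker j^k_y$. So $\omega_k\ge0$, and $\omega_k$ is positive in the direction $v$ as soon as $A'f\ne0$ for some $f\in\ker j^k_y$. For $f\in\ker j^k_y$, the vector $A'f$ is the derivative along $v$ of the section $j^kf$, which vanishes at $y$. In coordinates on $M$ centered at $y$ this derivative is $(\partial_v\partial^\alpha f(0))_{|\alpha|\le k}$. It is nonzero if ${\rm ord}(f)=k+1$ and $\partial_v\,{\rm in}(f)\ne0$.

By Theorem \ref{jets} there are $f_1,\dots,f_n\in\LO(M)$ with $df_1\wedge\dots\wedge df_n\not\equiv0$. As $M$ is connected, Lemma \ref{count} applies to their germs at $y$, and it provides such an $f$ for some $k\ge0$. So in every tangent direction of $Y$ some $\omega_k$ is positive. The unit tangent bundle of $Y$ is compact modulo $G$. Therefore $\bigotimes_{k\le N}\det F_k$ has positive curvature for large $N$.
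\end{proof}

Let $\mathfrak g$ be the Lie algebra of $G$. Consider the following condition on the action:
\begin{itemize}
\item[(F)] There is an ${\rm Ad}(G)$-invariant subspace $\mathfrak n\ne0$ of $\mathfrak g$ such that the vector field generated by any nonzero $\xi\in\mathfrak n$ has no zero in $M$.
\end{itemize}
If $\dim G>0$ and the stabilizers are finite, then (F) holds with $\mathfrak n=\mathfrak g$.

\begin{lemma}\label{volume}
Let $G$ be unimodular and assume {\rm (F)}. Let $Y\subset M$ be a nonempty $G$-compact complex submanifold of pure dimension $d$, and let $\omega$ be the curvature form of an equivariant holomorphic line bundle on $Y$ with an invariant metric. Then $d\ge1$ and $\int_Yc^2\omega^d=0$.
\end{lemma}

\begin{proof}
The fields $\xi_Y$ generated by the nonzero $\xi\in\mathfrak n$ are tangent to $Y$ and have no zeros, so $d\ge1$. Let $\pi:Z\to Y$ be the unit circle bundle and $\alpha$ its connection form, normalized by $d\alpha=\pi^*\omega$. The group acts on $Z$, commutes with the circle action, and preserves $\alpha$. So $\alpha(\xi_Z)$ is constant on the fiber over $y$; call its value $\mu_y(\xi)$.

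Define $\theta_y:T_yY\to\mathfrak n$ by projecting orthogonally onto $\{\xi_Y(y)\mid\xi\in\mathfrak n\}$ and identifying this space with $\mathfrak n$. Then $\theta$ is smooth, and
\[\theta(\xi_Y)=\xi,\qquad\theta_{gy}\circ g_*={\rm Ad}_g\circ\theta_y,\qquad\mu_{gy}\circ{\rm Ad}_g=\mu_y.\]
Hence $\beta=\mu\circ\theta$ is an invariant $1$-form on $Y$, and the invariant form $\alpha'=\alpha-\pi^*\beta$ annihilates $\xi_Z$ for every $\xi\in\mathfrak n$. By Cartan's formula, $\xi_Z$ lies in the kernel of $d\alpha'$. Thus $\omega'=\omega-d\beta$ has a nontrivial kernel at each point, and $\omega'^{\,d}=0$. It follows that
\[\omega^d=\omega^d-\omega'^{\,d}=d\Big(\beta\wedge\sum_{j=0}^{d-1}\omega^j\wedge\omega'^{\,d-1-j}\Big).\]
Now apply Lemma \ref{unimod}(ii).
\end{proof}

\begin{corollary}\label{empty}
If $G$ is unimodular and {\rm (F)} holds, then $M$ has no nonempty $G$-compact analytic subset, and $K$ is strictly plurisubharmonic on all of $M$.
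\end{corollary}

\begin{proof}
The line bundle of Theorem \ref{ample} would have $\int_Yc^2\omega^d>0$, contrary to Lemma \ref{volume}. In particular $E$ is empty, by Theorem \ref{jets}.
\end{proof}

\section{The Invertibility of $\square$}

\begin{theorem}\label{general}
Let $G$ be unimodular and let $M$ be a pseudoconvex cocompact $G$-manifold satisfying {\rm (F)}. Suppose that some invariant $\psi\in C^\infty(\bar M)$ is strictly plurisubharmonic at the points of $bM$. Then $M$ is Stein and satisfies {\rm (a)} and {\rm (b)}.
\end{theorem}

\begin{proof}
Let $M'$ be given by Lemma \ref{glue}, and let $M''$ be a connected component of $M'$. Its closure is open and closed in $\overline{M'}$, and its boundary is nonempty because $\bar M$ is connected. The subgroup $G''$ preserving $M''$ is open in $G$, so it is unimodular and has Lie algebra $\mathfrak g$. Thus $M''$ is a strongly pseudoconvex cocompact $G''$-manifold satisfying (F).

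The Bergman kernel of $M'$ on the diagonal is $G$-invariant, and on each component it agrees with that of the component. By Corollary \ref{empty} it is strictly plurisubharmonic. Lemma \ref{glue} now gives (b), and Lemma \ref{horm} gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{vanish}]
Condition (F) holds, so we need only find $\psi$. In the strongly pseudoconvex case take $\psi=e^{t\rho}$ with $t$ large.

In the finite type case we use the local form of Catlin's property (P), see \cite{C1} and \cite[Thm.\ 9.2]{C2}. It says that a point of finite type in a smooth pseudoconvex boundary has a neighborhood $\Omega$ in $\bar M$ such that, for every $t>0$, there is a $\lambda\in C^\infty(\Omega)$ with $0\le\lambda\le1$ and $\Lev\lambda(v)\ge t|v|^2$ at the points of $\Omega\cap bM$. For real $\chi\in C_c^\infty(\Omega)$ we have on $bM$
\begin{align*}
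\Lev(\chi^2e^\lambda)(v)&=e^\lambda\big(\chi^2\Lev\lambda(v)+|\chi\partial\lambda(v)+2\partial\chi(v)|^2-4|\partial\chi(v)|^2+\Lev(\chi^2)(v)\big)\\
&\ge(t\chi^2-C\,{\bf 1}_{\supp\chi})|v|^2,
\end{align*}
with $C$ independent of $t$. Choose finitely many pairs $(\Omega_j,\chi_j)$ with $\sum\Av(\chi_j^2)\ge1$ on $bM$. By \eqref{mult}, the function $\psi=\sum\Av(\chi_j^2e^{\lambda_j})$ is strictly plurisubharmonic on $bM$ when $t$ is large.

Theorem \ref{main} follows from Theorem \ref{general}, taking $V=\Lambda^{p,0}$ in (a). Invertibility gives $\im\dbar=\ker\dbar$ in all degrees $q>0$, which is the corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Condition (b) implies (a) by Lemma \ref{horm}, and it implies (c) by Lemma \ref{max}. If $G$ is unimodular, then (c) implies (b) by Lemma \ref{ctob}. For arbitrary $G$, condition (a) implies (c) by Theorem \ref{converse} below. It also implies \eqref{standing}, so Lemma \ref{ctob} again gives (b).
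\end{proof}

We finish with examples showing that the hypotheses are needed. Let $\pi:X\to\mathbb C^2$ be the blow-up of the origin, $C$ the exceptional curve, and $\omega$ the pullback of the Fubini-Study form by the projection $X\to\mathbb P^1$. Nonzero scalars act on $X$ and preserve $\omega$, and $\int_C\omega\ne0$. Recall that a $(p,0)$-form $v$ is smooth wherever $\dbar v$ is smooth, and that $\int_C\dbar v=0$ for a smooth $(1,0)$-form $v$.

\begin{rem}{\rm Let $M=\{|\pi|<1\}\subset X$. The form $\omega$ is closed and square-integrable but not exact, so $\square_{1,1}$ is not invertible. Taking $G$ trivial, we see that $\dim G>0$ is needed in Theorem \ref{main}. Taking $G=S^1$, we see that some condition on the stabilizers is needed.}\end{rem}

\begin{rem}{\rm Let $\mathbb H$ be the upper half-plane and let
\[\bar M=\{(\zeta,x)\in\mathbb H\times X\mid|\pi(x)|^2\le{\rm Im}\,\zeta\}.\]
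The nonunimodular group of maps $(\zeta,x)\mapsto(a\zeta+b,\sqrt a\,x)$, with $a>0$ and $b\in\mathbb R$, acts freely, properly and cocompactly. The boundary is an open part of that of the Siegel domain in $\mathbb C^3$, so it is strongly pseudoconvex. Yet $M$ contains compact curves. In an invariant metric $|\omega|$ is bounded, $|d\zeta|\approx{\rm Im}\,\zeta$, and the volume projects to a multiple of hyperbolic area on $\mathbb H$. So the closed form $(\zeta+i)^{-2}d\zeta\wedge\omega$ is square-integrable. Contracting with $\partial/\partial\zeta$ and integrating over $\{\zeta\}\times C$ shows that it is not exact. Thus $\square_{2,1}$ is not invertible.

Unimodularity is needed in the last assertion of Theorem \ref{criterion} as well. In the example of \cite{GHS}, a $3$-dimensional group acts freely and cocompactly on a strongly pseudoconvex surface with $\LO(M)=0$. The orbits are real hypersurfaces, so (c) holds. By Theorem \ref{jets}, $\square_{0,1}$ is not invertible.}\end{rem}

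\begin{rem}{\rm Let $M=\{(\zeta,x)\in\mathbb C\times X\mid({\rm Im}\,\zeta)^2+|\pi(x)|^2<1\}$, with $G=\mathbb R$ translating $\zeta$. The action is free, proper and cocompact. The boundary is real-analytic and pseudoconvex, and it is strongly pseudoconvex on a dense open set. The form $(\zeta+2i)^{-1}\omega$ is closed and square-integrable but not exact. So pseudoconvexity alone does not suffice in Theorem \ref{main}.}\end{rem}

\section{Appendix}

It remains to prove the following statement, which was not used for Theorems \ref{main} and \ref{levi}.

\begin{theorem}\label{converse}
For a strongly pseudoconvex cocompact $G$-manifold, {\rm (a)} implies {\rm (c)}.
\end{theorem}

Assume (a), so that Theorem \ref{jets} applies, and suppose that (c) fails. By Lemma \ref{max}, the set $E$ has an irreducible component $Y$ of dimension $d$ with $1\le d<n$, and every element of $\LO(M)$ is constant on $Y$. We will construct a closed $L^2$ form which cannot be exact, because it has a nonzero period over $Y$.

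For a holomorphic vector $G$-bundle $W$, let $\mathcal E^q(W)$ be the space of forms in $L^2(M,\Lambda^{0,q}\otimes W)$ which are smooth in $M$ and whose covariant derivatives of all orders are square-integrable on each $M_a$. By Cauchy's estimates, multiplication by a bounded holomorphic function preserves $\mathcal E^q(W)$.

\begin{lemma}\label{spaces}
{\rm (i)} The space $\LO(M)$ is contained in $\mathcal E^0(\mathbb C)$. If $q>0$, every closed form in $\mathcal E^q(W)$ is $\dbar$ of a form in $\mathcal E^{q-1}(W)$.

{\rm (ii)} If $u\in\mathcal E^q(W)$, then $|\nabla^ju|$ is square-integrable over $Y$ for every $j\ge0$.
\end{lemma}

\begin{proof}
Given $a>0$, let $S'\subset M$ be a compact neighborhood of $S=\overline{M_a}\cap\supp c$. Note that $GS'\subset M_b$ for some $b>0$.

For (i), let $u\in\mathcal E^q(W)$ be closed and put $v=\dbar^*\square^{-1}u$. Then $\dbar v=u$, and $v$ is annihilated by the formal adjoint of $\dbar$. This system is elliptic, so $v$ is smooth and, uniformly in $g$,
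\[\int_{gS}|\nabla^jv|^2\lesssim\int_{gS'}\Big(|v|^2+\sum_{i<j}|\nabla^iu|^2\Big).\]
Integrate over $G$. The left side then dominates $\int_{M_a}|\nabla^jv|^2$ because $\Av(c^2)=1$, and the right side is finite by \eqref{mult}. The same argument with $u=0$ applies to $v\in\LO(M)$.

For (ii), choose $a$ with $GY\subset M_a$. The set $GY\cap S$ has finite $2d$-dimensional volume. By Sobolev's lemma and \eqref{mult},
\[\int_{Y}|\nabla^ju|^2\lesssim\int_G\sup_{gS}|\nabla^ju|^2\,dg\lesssim\int_G\int_{gS'}\sum_{i\le j+n+1}|\nabla^iu|^2\ dg<\infty.\qedhere\]
\end{proof}

\begin{lemma}\label{cut}
Let $y\in Y$ be a regular point of $E$. There are bounded holomorphic functions $f_1,\dots,f_r$ on $M$ which vanish on $Y$ and whose common zero set coincides with $Y$ near $y$.
\end{lemma}

\begin{proof}
For $w\in C_c^\infty(M)$ we have $Bw=w-\dbar^*\square^{-1}\dbar w$, and $\square^{-1}\dbar w$ lies in the domain of every power of $\square$. So $Bw$ is bounded, by \eqref{sup}. The functions $Bw$ are dense in $\LO(M)$, so they give local coordinates outside $E$. Subtract from each of them its constant value on $Y$, and let $Z\supset Y$ be the common zero set of the resulting functions. The points of $Z\setminus E$ are isolated in $Z$. Since the isolated points of an analytic set cannot accumulate, $Z=E=Y$ near $y$. Finally, the zero set of any family of holomorphic functions is locally that of a finite subfamily.
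\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Take a nonconstant $f\in\LO(M)$, and let $k\ge1$ be the least order of vanishing of $f-f(Y)$ at the points of $Y$. The Taylor term of degree $k$ of $f$ is a holomorphic section $\sigma$ of the symmetric power $S^kT^*M$ over $Y$, and $\sigma\not\equiv0$. By Lemma \ref{spaces} it is square-integrable over $Y$. Put $V=\Lambda^{d,0}\otimes S^kTM$. Contraction with $\sigma$ turns a form $u\in\mathcal E^d(V)$ into an integrable $(d,d)$-form on $Y$, so we may define
\[\Pi(u)=\int_Y\langle u,\sigma\rangle.\]

We claim that
\begin{equation}\label{period}
\Pi(\dbar v)=0\qquad(v\in\mathcal E^{d-1}(V)).
\end{equation}
Indeed, $\gamma=\langle v,\sigma\rangle$ is locally the restriction to $Y$ of a smooth $(d,d-1)$-form on $M$, and $d\gamma=\pm\langle\dbar v,\sigma\rangle$ on the regular part of $Y$. Both forms are integrable by Lemma \ref{spaces}. Let $\eta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Stokes' theorem on analytic sets \cite[Thm.\ III.2.7]{D} gives $\int_Yd(\eta(\ell/R)\gamma)=0$. Since $d\ell$ is bounded, \eqref{period} follows as $R\to\infty$.

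Choose a regular point $y\in Y$ of $E$ with $\sigma(y)\ne0$, and take $f_1,\dots,f_r$ from Lemma \ref{cut}. In a small coordinate polydisc $\Omega$ about $y$ we have $Y=\{z''=0\}=\{f_1=\dots=f_r=0\}$, where $z=(z',z'')\in\mathbb C^d\times\mathbb C^{n-d}$. We may also assume that there is a holomorphic section $e$ of $S^kTM$ over $\Omega$ with $\langle e,\sigma\rangle=1$ on $Y\cap\Omega$. Let
\[\alpha_0=\chi_1(z')\chi_2(z'')\,dz_1\wedge\dots\wedge dz_d\wedge d\bar z_1\wedge\dots\wedge d\bar z_d\otimes e,\]
where $\chi_1,\chi_2$ are test functions on the two factors of $\Omega$, $\int\chi_1\neq0$, and $\chi_2=1$ near $0$. Then $\Pi(\alpha_0)\ne0$, and $\dbar\alpha_0$ has compact support in $\Omega\setminus Y$.

We now make $\alpha_0$ closed without changing it on $Y$. Let $W_j=V\otimes\bigwedge^j\mathbb C^r$, with $G$ acting trivially on $\mathbb C^r$. On the second factor, let $\iota$ be contraction with $(f_1,\dots,f_r)$. Over $\Omega\setminus Y$, let $\kappa$ be exterior multiplication on that factor by $(\bar f_1,\dots,\bar f_r)/\sum|f_i|^2$. Then
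\[\iota^2=0,\qquad\iota\dbar=\dbar\iota,\qquad\iota\kappa+\kappa\iota=1.\]
For $j\ge0$ define $\alpha_{j+1}=\kappa\dbar\alpha_j\in\mathcal E^{d+j+1}(W_{j+1})$, a form with compact support in $\Omega\setminus Y$. We have $\iota\dbar\alpha_0=0$ trivially. If $\iota\dbar\alpha_j=0$, then $\iota\alpha_{j+1}=\dbar\alpha_j$, and so $\iota\dbar\alpha_{j+1}=0$. Hence $\iota\alpha_{j+1}=\dbar\alpha_j$ for all $j$.

By descending induction we find $w_j\in\mathcal E^{d+j-1}(W_j)$, $j\ge0$, such that
\[\dbar w_j=\alpha_j-\iota w_{j+1}.\]
For $j>n-d$ we have $\alpha_j=0$ and take $w_j=0$. Given $w_{j+1}$ and $w_{j+2}$, the right side belongs to $\mathcal E^{d+j}(W_j)$ because the $f_i$ are bounded. It is closed, since
\[\dbar(\alpha_j-\iota w_{j+1})=\iota\alpha_{j+1}-\iota(\alpha_{j+1}-\iota w_{j+2})=0.\]
As $d+j\ge1$, Lemma \ref{spaces} provides $w_j$.

At $j=0$ we obtain $\alpha_0=\dbar w_0+\iota w_1$. The form $\iota w_1$ vanishes at every point of $Y$, so \eqref{period} gives $\Pi(\alpha_0)=0$. This is a contradiction.
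\end{proof}

\end{document}
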